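\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{The extreme limit of maximal black hole initial data: classification and sharp mass asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the positive solutions of the Lichnerowicz equation for maximal black hole data with any finite number of inner ends, without conformal flatness and without boundary conditions at those ends. They are parametrized by bare masses $\mu_i\geq0$, and the extreme solution $\mu=0$ is the unique minimizer of the ADM mass $m$. We prove the sharp law $m(\mu)-m(0)\sim\sum C_i\mu_i^{\gamma_i}$, with $C_i>0$ and exponents given by an eigenvalue problem on each end. For cylindrical ends $1<\gamma_i\leq2\sqrt2$. For spinning Bowen-York data we deduce the power laws for mass and horizon area, show that the extreme data have no horizon, and prove that the maximal spin satisfies $0.9281<J/m^2<0.9284$.
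\end{abstract}

\section{Introduction}

Puncture initial data \cite{BB} carry one free parameter for each black hole, the bare mass $\mu$. When $\mu\to0$ at fixed angular momentum, the throat of the black hole becomes infinitely long and an asymptotically flat end is replaced by a cylindrical one. This extreme limit was explored numerically in \cite{DLZ,LOPC}, and constructed for spinning Bowen-York data by Dain and Gabach Cl\'ement \cite{DG}. Gabach Cl\'ement \cite{GC} extended the construction to a single conformally flat puncture with linear momentum and matter, and proved uniqueness in a weighted Sobolev space.

Later work built data with cylindrical ends directly. Waxenegger, Beig and \'O Murchadha \cite{WBO} treated Bowen-York data, with uniqueness in a weighted H\"older class. Chru\'sciel and Mazzeo \cite{CM} proved existence on curved manifolds with several flat and cylindrical ends, and Leach \cite{Leach} allowed non-constant mean curvature. Deformations of extreme data were constructed in \cite{DG2,AG}.

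Several questions about the limit itself were left open. In \cite{GC} it is asked whether the limit can be taken without conformal flatness and whether the mass decreases along it, and linear momentum at the inner end is excluded. In \cite{DG} it is conjectured that the extreme Bowen-York data have no horizon, while their small perturbations always have one. Finally, Lovelace, Owen, Pfeiffer and Chu \cite{LOPC} found numerically that $J/m^2$ tends to $0.9282$, and that the global and the horizon spin approach their limits as power laws with two different exponents. To our knowledge these numerical findings had no proof.

Here we address these questions. The main new result is the exact rate of the extreme limit, for several black holes on a curved background. It rests on a classification of all positive solutions, which removes the growth conditions at the inner end from the uniqueness theorems of \cite{GC,WBO}. Existence of a solution with cylindrical ends is essentially contained in \cite{CM}, and we do not claim it as new.

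Section 2 contains the hypotheses and results. Sections 3, 4 and 5 deal with existence, uniqueness and the rate of convergence, and section 6 with spinning Bowen-York data. The linear theory is proved in the appendix.

\section{Settings and Main Results}

Let $(M,g)$ be a connected Riemannian 3-manifold without boundary, $K$ a symmetric, trace-free and divergence-free tensor, and $\rho\geq0$ a function, all smooth. The fields $\bar g=\Phi^4g$, $\bar K=\Phi^{-2}K$, $\bar\rho=\Phi^{-8}\rho$ solve the maximal Einstein constraints without currents if $\Phi>0$ satisfies the Lichnerowicz equation
\begin{equation}\label{lich}
L\Phi:=-\Delta_g\Phi+\frac{R(g)}8\Phi=F(\Phi):=\frac a{\Phi^7}+\frac b{\Phi^3},\qquad a=\frac{|K|^2}8,\quad b=2\pi\rho .
\end{equation}
The function $F$ also depends on the point. It is non-increasing and convex in $\Phi$.

Since \eqref{lich} is conformally covariant, we can represent each puncture by a cylindrical end of $g$. We assume that, outside a compact set, $M$ is a disjoint union of ends $E_0,\dots,E_N$, $N\geq1$, and that the following holds for some $\epsilon>0$. The estimates for $g$ are assumed with two derivatives.

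\begin{itemize}
\item[(H1)] $E_0$ is the exterior of a ball in $\R^3$, with $g_{jk}-\delta_{jk}=O(r^{-1/2-\epsilon})$ and $R(g),a,b=O(r^{-3-\epsilon})$.
\item[(H2)] For $i\geq1$, $E_i=[0,\infty)\times\Sigma_i$, where $(\Sigma_i,h_i)$ is a closed connected surface, $g=dt^2+h_i+O(e^{-\epsilon t})$, and
\[
a=e^{8\beta_it}\bigl(a_i+O(e^{-\epsilon t})\bigr),\qquad b=e^{4\beta_it}\bigl(b_i+O(e^{-\epsilon t})\bigr).
\]
Here $\beta_i\in\R$, and $a_i,b_i\geq0$ are smooth functions on $\Sigma_i$ with $a_i+b_i\not\equiv0$.
\item[(H3)] There is a smooth $\vartheta>0$ with $L\vartheta\geq0$, $L\vartheta\not\equiv0$. The lowest eigenvalue of $\ell_i:=-\Delta_{h_i}+R(h_i)/8$ is $\kappa_i^2$, with $\kappa_i>|\beta_i|$.
\end{itemize}
Hypothesis (H3) is a form of Yamabe positivity. Its first part is necessary for \eqref{lich} to have a solution, as one sees by taking $\vartheta=\Phi$.

Let $\varphi_i>0$ be the first eigenfunction of $\ell_i$, with $\max\varphi_i=1/2$. Let $V_i$ be the unique positive solution (Lemma \ref{lV}) of
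\begin{equation}\label{eqV}
(\ell_i-\beta_i^2)V_i=a_iV_i^{-7}+b_iV_i^{-3}\quad\mbox{on }\Sigma_i .
\end{equation}
Denote by $\nu_i^2$, $\nu_i>0$, the lowest eigenvalue of $\ell_i+q_i$, where
\begin{equation}\label{gamma}
q_i:=7a_iV_i^{-8}+3b_iV_i^{-4},\qquad\mbox{and set}\qquad\gamma_i:=\frac{\nu_i-\beta_i}{\kappa_i-\beta_i}.
\end{equation}
Throughout, $\delta$ is a small positive constant, and $f\asymp f'$ means that $f/f'$ lies between two positive constants.

\begin{theorem}\label{main}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] For each $\mu\in[0,\infty)^N$ there is a unique positive solution $\Phi_\mu$ of \eqref{lich} with $\Phi_\mu\to1$ on $E_0$ and $\Phi_\mu=e^{\kappa_it}(\mu_i\varphi_i+O(e^{-\delta t}))$ on $E_i$. Every positive solution that tends to $1$ on $E_0$ is one of the $\Phi_\mu$.
\item[(ii)] If $\mu_i=0$, then $\Phi_\mu=e^{\beta_it}(V_i+O(e^{-\delta t}))$ on $E_i$.
\item[(iii)] $\Phi_\mu(x)$ and the ADM mass $m(\mu)$ of $\Phi_\mu^4g$ at $E_0$ are convex in $\mu$ and strictly increasing in each $\mu_i$.
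\item[(iv)] There are constants $C_i>0$, given by \eqref{Ci}, such that
\begin{equation}\label{law}
m(\mu)-m(0)=\sum_{i=1}^N\bigl(C_i+o(1)\bigr)\mu_i^{\gamma_i}\qquad\mbox{as }\mu\to0 .
\end{equation}
Moreover, $\Phi_\mu-\Phi_0\asymp\sum_i\mu_i^{\gamma_i}$ on each compact set, for small $\mu\neq0$.
\item[(v)] We have $\kappa_i^2<\nu_i^2\leq8\kappa_i^2-7\beta_i^2$, with equality if and only if $b_i\equiv0$ and $V_i/\varphi_i$ is constant. In particular $\gamma_i>1$, and $\gamma_i\leq2\sqrt2$ when $\beta_i=0$.
\end{itemize}
\end{theorem}

Let us see what the theorem says for flat space with punctures $x_1,\dots,x_N$. Take $g$ conformal to the flat metric, flat near infinity, and equal to $|x-x_i|^{-2}\delta_{jk}$ near $x_i$, with $t=-\log|x-x_i|$. Then $h_i$ is the unit round metric and $\kappa_i=\varphi_i=1/2$. The parameter $\mu_i$ is the usual bare mass, that is, the coefficient of $1/(2|x-x_i|)$ in the flat conformal factor. The round 3-sphere provides $\vartheta$.

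In the notation of \cite{GC}, let $K$ be a sum of tensors $K_P+K_J+K_A+K_G$ centered at the punctures. The four terms are homogeneous of degrees $-2,-3,-3,-4$, and $G$ is the linear momentum at the inner end. Let $8\pi\rho\,|x-x_i|^4$ tend, at a power rate, to a smooth function $\sigma_i$ of the angles. By (ii), an end with $\mu_i=0$ has the asymptotic metric $e^{4\beta_it}V_i^4(dt^2+h_i)$, and there are three cases:
\begin{itemize}
\item If $G_i=0$ and one of $J_i,A_i,\sigma_i$ is nonzero, then $\beta_i=0$ and the end is cylindrical. For $N=1$ this is the setting of \cite{GC}.
\item If $G_i\neq0$, then $\beta_i=1/4$ and the end is a complete, expanding cone.
\item If only $P_i$ is nonzero and $\rho$ is bounded near $x_i$, then $\beta_i=-1/4$ and the end closes up into a conical point.
\end{itemize}
The theorem also covers curved backgrounds, such as the conformal class of extreme Kerr. For Reissner-Nordstr\"om data of charge $Q$ one finds $q_1=3/4$ and $\gamma=2$, in agreement with $m=\sqrt{Q^2+\mu^2}$. The bound $\gamma=2\sqrt2$ is attained in vacuum by $K=K_A$.

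Our second result concerns spinning Bowen-York data: one puncture, vacuum, and $K=K_J$ with $J>0$. Here \eqref{eqV} reads $\ell V=a_1V^{-7}$ on the unit sphere, with $\ell=-\Delta_{S^2}+1/4$ and $a_1=\frac94J^2\sin^2\theta$. For smooth $v>0$ define
\[
\cE(v):=\frac1{2\pi}\int_{S^2}\Bigl(|\nabla v|^2+\frac{v^2}4+\frac{a_1}{3v^6}\Bigr).
\]
Let $\cA(\mu)$ be the physical area of the throat $r=\mu/2$, and $\cA(0):=\int_{S^2}V^4$.

\begin{theorem}\label{BY}
For spinning Bowen-York data the following holds.
\begin{itemize}
\item[(i)] $m(0)=\cE(V)=\min\cE$, and
\[
0.9281<\sup_{\mu>0}\frac J{m(\mu)^2}=\frac J{m(0)^2}<0.9284 .
\]
\item[(ii)] There are $C,C'>0$ such that, as $\mu\to0$,
\[
m(\mu)-m(0)\sim C\mu^{2\nu},\qquad\cA(\mu)-\cA(0)\sim C'\mu^{\nu},
\]
and $1.34<\sqrt{65}/6\leq\nu<\sqrt2$.
\item[(iii)] The extreme data contain no closed minimal or marginally trapped surface. The same is true of the extreme data built from $K_J+\alpha\hat K$, if $\hat K$ is smooth, trace-free, divergence-free and compactly supported in $\R^3\setminus\{0\}$, and $|\alpha|$ is small.
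\end{itemize}
\end{theorem}

In terms of the spin parameter $J/\mu^2$, the decay exponents in (ii) are $\nu$ and $\nu/2$. This explains the two powers seen in \cite{LOPC}, where the fitted values are about $1.4$ and $0.75$. That $\cA(\mu)$ is monotone was shown by Dain \cite{Dain}. Part (iii) proves the first of the two horizon conjectures of \cite{DG}. Nonzero tensors $\hat K$ exist \cite{DF}, so the second conjecture fails for perturbations that keep the cylindrical end.

\section{Existence}

We first construct $\Phi_\mu$ between two barriers, then study its dependence on $\mu$, and finally describe the ends with $\mu_i=0$. We use the barrier theorem \cite[Proposition A.4]{CM}: on any Riemannian manifold, if a positive subsolution lies below a supersolution, there is a smooth solution between them. When working on one end we often drop the index $i$.

\subsection{Bounds}

Let $H_0,\dots,H_N$ be the positive solutions of $LH=0$ given by Theorem \ref{lin}(c) with $q=0$ and $\chi_i=\varphi_i$. On $E_i$, $i\geq1$,
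\[
H_i=e^{\kappa_it}\bigl(\varphi_i+O(e^{-\delta t})\bigr),\qquad H_j\asymp e^{-\kappa_it}\quad(j\neq i),
\]
while $H_0-1$ and $H_1,\dots,H_N$ are $O(1/r)$ on $E_0$. Put $H^\mu:=H_0+\sum_{i\geq1}\mu_iH_i$.

\begin{lemma}\label{comp}
(Comparison) Let $u,v>0$ satisfy $Lu\leq F(u)$ and $Lv\geq F(v)$. If $(u-v)_+$ is $o(1)$ on $E_0$ and $o(e^{\kappa_it})$ on each $E_i$, then $u\leq v$.
\end{lemma}
\begin{proof}
Where $u>v$ we have $L(u-v)\leq F(u)-F(v)\leq0$. Apply Theorem \ref{lin}(a).
\end{proof}

Let $\omega$ be the function of Theorem \ref{lin}(b) with $q=0$ and $\lambda_i=\beta_i$. By (H1) and (H2), $F(H_0+\omega)$ is $O(r^{-3-\epsilon})$ on $E_0$ and $O(e^{\beta_it})$ on $E_i$. Hence $F(H_0+\omega)\leq CL\omega$ for some $C\geq1$. It follows that $H^\mu+C\omega$ is a supersolution. Since $H^\mu$ is a subsolution, there is a solution with
\begin{equation}\label{bounds}
H^\mu\leq\Phi_\mu\leq H^\mu+C\omega .
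\end{equation}
It has the asymptotics in Theorem \ref{main}(i), and by Lemma \ref{comp} it is the only such solution. By Theorem \ref{lin}(d) and the ADM surface integral,
\begin{equation}\label{mass}
\Phi_\mu=1+\frac{m(\mu)-m_g}{2r}+O(r^{-1-\delta})\quad\mbox{on }E_0,
\end{equation}
where $m_g$ is the ADM mass of $g$. This expansion can be differentiated once.

\subsection{Monotonicity}

Let $\mu_i\leq\mu_i'$ for all $i$. Adding a non-negative solution of $LH=0$ to $\Phi_\mu$ gives a supersolution, so Lemma \ref{comp} yields
\begin{equation}\label{mono}
\Phi_\mu\leq\Phi_{\mu'}\leq\Phi_\mu+\sum_{i\geq1}(\mu'_i-\mu_i)H_i .
\end{equation}
For spinning Bowen-York data these are Lemmas 3.1 and 3.2 of \cite{DG}. In particular $\Phi_\mu\to\Phi_0$ as $\mu\to0$.

Since $F$ is convex, $(1-c)\Phi_\mu+c\Phi_{\mu'}$ is a supersolution for any $\mu,\mu'$ and $c\in[0,1]$. By Lemma \ref{comp} it lies above $\Phi_{(1-c)\mu+c\mu'}$. By \eqref{mass}, $m$ is therefore convex and non-decreasing. Strictness is proved at the end of this section.

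\subsection{The extreme ends}

For $\beta=0$, equation \eqref{eqV} appears in \cite{HHO,GC,CM}. The barriers in the next proof follow \cite{GC}.

\begin{lemma}\label{lV}
Equation \eqref{eqV} has a unique positive solution, which lies below every positive supersolution. Statement (v) of Theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Write $f(V)$ for the right hand side of \eqref{eqV}. Since $(\ell-\beta^2)\varphi>0$, the operator $\ell-\beta^2$ is invertible and obeys the maximum principle. Comparison and uniqueness follow as in Lemma \ref{comp}. For large $C$ the function $C\varphi$ is a supersolution. Then $u=(\ell-\beta^2)^{-1}f(C\varphi)$ satisfies $0<u\leq C\varphi$, so it is a subsolution. This gives existence.

We have $\nu>\kappa$ because $q_i\geq0$ and $q_i\not\equiv0$. Integration by parts gives Picone's identity
\[
\int_\Sigma\varphi^2\frac{f(V)}V=(\kappa^2-\beta^2)\int_\Sigma\varphi^2-\int_\Sigma V^2\Bigl|\nabla\frac\varphi V\Bigr|^2 .
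\]
Now use $\varphi$ as a test function for $\ell+q_i$, and note that $q_i=7f(V)/V-4b_iV^{-4}$. We get $\nu^2\leq\kappa^2+7(\kappa^2-\beta^2)$, with equality only if $b_i\equiv0$ and $V/\varphi$ is constant. In that case $q_i\equiv7(\kappa^2-\beta^2)$, and equality does hold.
\end{proof}

Suppose now that $\mu_i=0$. On $E_i$ the function $\Theta=e^{\beta t}V$ satisfies $L\Theta-F(\Theta)=O(e^{(\beta-\epsilon)t})$. Fix $0<\delta<\min(\epsilon,\kappa+\beta)$. By \eqref{ind}, we can choose $t_0$ and then $C$ so that $Y=Ce^{(\beta-\delta)t}\varphi$ satisfies
\[
LY\geq|L\Theta-F(\Theta)|\ \mbox{ for }t\geq t_0,\qquad Y\geq|\Phi_\mu-\Theta|\ \mbox{ at }t=t_0 .
\]
Both functions $u=\pm(\Phi_\mu-\Theta)-Y$ are $o(e^{\kappa t})$, and the monotonicity of $F$ gives $Lu\leq0$ where $u>0$. By Theorem \ref{lin}(a), $|\Phi_\mu-\Theta|\leq Y$ for $t\geq t_0$. This proves (ii).

As a consequence, the linearization of \eqref{lich} at the extreme solution,
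\begin{equation}\label{defL}
\cL:=L+q,\qquad q:=-F'(\Phi_0)=7a\Phi_0^{-8}+3b\Phi_0^{-4},
\end{equation}
satisfies the hypotheses of the appendix, with the $q_i$ and $\nu_i$ of section 2.

Let $\mu\leq\mu'$, $\mu\neq\mu'$, and $w=\Phi_{\mu'}-\Phi_\mu$. Since $\Phi_\mu\geq\Phi_0$ and $F$ is convex, $\cL w\geq0$. The strong maximum principle gives $w>0$, and Theorem \ref{lin}(d) gives $w\geq c/r$ on $E_0$. Hence $m(\mu')>m(\mu)$, which completes the proof of (iii).

\section{Uniqueness}

We now show that there are no other solutions, whatever their behavior at the inner ends. The key point is that positivity alone forces a solution to lie above $\Phi_0$, and this controls the nonlinear term. We need a version of B\^ocher's theorem, which we prove by the classical Harnack argument.

\begin{lemma}\label{bocher}
If $k\geq0$, $Lk=0$ and $k\to0$ on $E_0$, then $k=\sum_{i\geq1}\mu_iH_i$ with $\mu_i\geq0$.
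\end{lemma}
\begin{proof}
Let $\mu_i$ be the lower limit of $k/H_i$ at infinity in $E_i$. If $0\leq c<\mu_i$, then $k\geq cH_i$ on $M$ by Theorem \ref{lin}(a), so $\mu_i$ is finite. The same theorem gives $\tilde k:=k-\sum\mu_iH_i\geq0$.

The lower limit of $\tilde k/H_i$ in $E_i$ is zero, and Harnack's inequality holds on the sections $\{t\}\times\Sigma_i$ with a uniform constant. So, for any $c>0$, there are arbitrarily distant sections of $E_i$ on which $\tilde k\leq cH_i$. Cutting the ends along these sections and applying Theorem \ref{lin}(a), we obtain $\tilde k\leq c\sum_{i\geq1}H_i$ on $M$. Thus $\tilde k=0$.
\end{proof}

\begin{lemma}
Every positive solution $\Phi$ of \eqref{lich} with $\Phi\to1$ on $E_0$ equals some $\Phi_\mu$.
\end{lemma}
\begin{proof}
On $E_i$ we have $(\Phi_0-\Phi)_+\leq\Phi_0=o(e^{\kappa_it})$, so $\Phi\geq\Phi_0$ by Lemma \ref{comp}. Then $0\leq F(\Phi)\leq F(\Phi_0)$. Let $\cG$ be the inverse of $L$ from Theorem \ref{lin}(b), with $\lambda_i=\beta_i$. The function $v=\cG F(\Phi)$ is well defined, and
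\[
0\leq v\leq\cG F(\Phi_0)=\Phi_0-H_0 .
\]
Hence $k=\Phi-H_0-v$ satisfies the hypotheses of Lemma \ref{bocher}, and $\Phi=H^\mu+v$ for some $\mu$. Since $v=O(\omega)$, \eqref{bounds} and Lemma \ref{comp} give $\Phi=\Phi_\mu$.
\end{proof}

This completes the proof of Theorem \ref{main}(i).

\section{Rate of convergence}

To prove (iv), we write $m(\mu)-m(0)$ as the integral of a non-negative function. We then show that this integral concentrates where the long necks open up, and we compute its limit there.

\subsection{A formula for the mass}

Set $w=\Phi_\mu-\Phi_0\geq0$. With $\cL$ as in \eqref{defL},
\[
\cL w=Q_\mu:=F(\Phi_0+w)-F(\Phi_0)-F'(\Phi_0)w .
\]
Both $F$ and $F''\geq0$ are non-increasing, and $F''(\Phi_0)\leq8q/\Phi_0$. Therefore
\begin{equation}\label{Q}
0\leq Q_\mu\leq qw,\qquad Q_\mu\leq4qw^2/\Phi_0 .
\end{equation}
Let $U$ be the solution $W_0$ of $\cL U=0$ given by Theorem \ref{lin}(c). It is positive, tends to $1$ on $E_0$, and satisfies $U=e^{-\nu_it}(c_i\chi_i+o(1))$ on $E_i$. Here $c_i>0$, and $\chi_i>0$ is the first eigenfunction of $\ell_i+q_i$ with unit $L^2$ norm.

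\begin{lemma}\label{lmass}
$\displaystyle m(\mu)-m(0)=\frac1{2\pi}\int_MUQ_\mu\,dV_g$.
\end{lemma}
\begin{proof}
Apply Green's identity to $U\cL w-w\cL U$ on an exhaustion of $M$. By \eqref{mass}, the boundary term in $E_0$ tends to $2\pi(m(\mu)-m(0))$. By interior gradient estimates, the boundary term in $E_i$ is $O(e^{(\kappa_i-\nu_i)t})$, which tends to zero.
\end{proof}

\subsection{Decay along the necks}

Since $\nu_i>\beta_i$, we can fix $\tau<1$ so close to $1$ that the lowest eigenvalue $\lambda_i^2$ of $\ell_i+\tau q_i$ satisfies
\begin{equation}\label{lambda}
2\lambda_i>\nu_i+\beta_i,\qquad\lambda_i\geq\kappa_i,
\end{equation}
for all $i$. Define $T_i$ and $\eta_i$ by
\[
\mu_i=e^{-(\kappa_i-\beta_i)T_i},\qquad\eta_i=e^{-(\lambda_i-\beta_i)T_i},
\]
with $T_i=\infty$ and $\eta_i=0$ if $\mu_i=0$. Thus $t=T_i$ is the place where $\mu_iH_i$ becomes comparable to $\Phi_0$. We have $\mu_i^{\gamma_i}=e^{-(\nu_i-\beta_i)T_i}$, so \eqref{lambda} gives
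\begin{equation}\label{eta}
|\eta|^2=o\Bigl(\sum_i\mu_i^{\gamma_i}\Bigr).
\end{equation}

\begin{lemma}\label{lneck}
For small $\mu$, and with $C$ independent of $\mu$,
\[
w\leq C\bigl(\eta_ie^{\lambda_it}+|\eta|e^{-\lambda_it}\bigr)\ \mbox{ on }E_i\ (i\geq1),\qquad w\leq C|\eta|\ \mbox{ elsewhere}.
\]
\end{lemma}
\begin{proof}
Let $Z_1,\dots,Z_N$ be the solutions $W_1,\dots,W_N$ of Theorem \ref{lin}(c) for the operator $L+\tau q$. It suffices to show that $w\leq C\sum\eta_jZ_j$.

Let $\Omega$ be $M$ with the sets $\{t\geq T_i-s_0\}\subset E_i$ removed. By \eqref{mono} and (ii),
\[
\frac w{\Phi_0}\leq C\Bigl(|\mu|+\max_ie^{-(\kappa_i-\beta_i)s_0}\Bigr)\quad\mbox{on }\Omega,
\]
with $C$ independent of $s_0$. Fix $s_0$ so large that the right hand side is at most $(1-\tau)/4$ for small $\mu$. Then \eqref{Q} gives $(L+\tau q)w=Q_\mu-(1-\tau)qw\leq0$ on $\Omega$.

On a removed set we have $e^{-\kappa t}\leq e^{\beta t}\leq C\mu_ie^{\kappa t}$. So \eqref{mono} and $\lambda\geq\kappa$ give
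\begin{equation}\label{far}
w\leq C\mu_ie^{\kappa t}=Ce^{\beta T}e^{\kappa(t-T)}\leq C'e^{\beta T}e^{\lambda(t-T)}\leq C''\eta_iZ_i .
\end{equation}
The required bound thus holds outside $\Omega$ and on $\partial\Omega$. By \eqref{mono}, $w\to0$ on $E_0$ and on the ends with $\mu_i=0$. Theorem \ref{lin}(a), applied to $L+\tau q$, extends the bound to $\Omega$.
\end{proof}

\subsection{The limit profile}

On $\R\times\Sigma_i$, with coordinate $s$, put
\[
\hat F_i(u)=a_ie^{8\beta_is}u^{-7}+b_ie^{4\beta_is}u^{-3},\qquad\Theta_i=e^{\beta_is}V_i .
\]

\begin{lemma}\label{lprofile}
As $\mu\to0$ with $\mu_i>0$, the functions $e^{-\beta_iT_i}\Phi_\mu(T_i+s,\cdot)$ converge locally uniformly to the unique solution $\Psi_i$ of
\begin{equation}\label{profile}
(-\partial_s^2+\ell_i)\Psi=\hat F_i(\Psi),\qquad\max(\Theta_i,e^{\kappa_is}\varphi_i)\leq\Psi\leq\Theta_i+e^{\kappa_is}\varphi_i .
\end{equation}
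\end{lemma}
\begin{proof}
By \eqref{bounds} and \eqref{mono}, $\max(\Phi_0,\mu_iH_i)\leq\Phi_\mu\leq\Phi_0+\sum\mu_jH_j$. After the translation and rescaling, $\Phi_0$ tends to $\Theta_i$ and $\mu_iH_i$ tends to $e^{\kappa s}\varphi$. The terms with $j\neq i$ tend to zero because $\kappa+\beta>0$. By (H2) and interior estimates, every sequence has a subsequence converging to a solution of \eqref{profile}.

Two such solutions $\Psi,\Psi'$ differ by at most $\Theta_i$. Take $|\beta|<\kappa'<\kappa$ and $Y=\varphi\cosh\kappa's$. Then $(-\partial_s^2+\ell)Y>0$, and $(\Psi-\Psi')/Y\to0$ as $s\to\pm\infty$. At a positive maximum of this quotient we would have $(-\partial_s^2+\ell)(\Psi-\Psi')>0$, which contradicts the monotonicity of $\hat F_i$. Hence $\Psi\leq\Psi'$, and by symmetry they are equal.
\end{proof}

Define $\hat Q_i:=\hat F_i(\Psi_i)-\hat F_i(\Theta_i)-\hat F_i'(\Theta_i)(\Psi_i-\Theta_i)\geq0$ and
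\begin{equation}\label{Ci}
C_i:=\frac{c_i}{2\pi}\int_{\R\times\Sigma_i}e^{-\nu_is}\chi_i\,\hat Q_i\,ds\,dA_{h_i}.
\end{equation}
For large $s$ we have $\Psi_i\geq e^{\kappa_is}\varphi_i>\Theta_i$, and $\hat F_i$ is strictly convex wherever $a_i+b_i>0$. So $C_i>0$. Finiteness of $C_i$ follows from \eqref{dom} below.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $D_i\subset E_i$ be the set where $\eta_ie^{\lambda_it}>|\eta|e^{-\lambda_it}$. It is empty if $\mu_i=0$. By \eqref{Q} and Lemma \ref{lneck},
\[
UQ_\mu\leq C|\eta|^2e^{-(\nu_i+2\lambda_i+\beta_i)t}\quad\mbox{on }E_i\setminus D_i,
\]
and $UQ_\mu\leq C|\eta|^2q$ outside the inner ends. Since $q$ is integrable on $E_0$, the integral of $UQ_\mu$ over $M\setminus\bigcup D_i$ is $O(|\eta|^2)$. This is negligible by \eqref{eta}.

On $D_i$ write $t=T_i+s$. In this variable $D_i$ exhausts $\R\times\Sigma_i$ as $\mu\to0$, because $\lambda_i+\beta_i>0$. For $s\leq0$ we use the quadratic bound in \eqref{Q} and Lemma \ref{lneck}. For $s\geq0$ we use the linear bound and \eqref{far}. The result is
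\begin{equation}\label{dom}
\mu_i^{-\gamma_i}UQ_\mu\leq
\begin{cases}Ce^{(2\lambda_i-\beta_i-\nu_i)s},&s\leq0,\\ Ce^{(\kappa_i-\nu_i)s},&s\geq0,\end{cases}
\qquad\mbox{on }D_i .
\end{equation}
The right hand side is integrable by \eqref{lambda} and (v). By Lemma \ref{lprofile}, the left hand side converges pointwise to $c_ie^{-\nu_is}\chi_i\hat Q_i$. Dominated convergence and Lemma \ref{lmass} now give \eqref{law}.

Finally, $w$ solves $Lw+\tilde qw=0$ with $0\leq\tilde q\leq q$. For a fixed point $x_0$, Harnack's inequality gives $w\asymp w(x_0)$ on compact sets, uniformly in $\mu\neq0$. Since $Lw\leq0\leq\cL w$, comparison with the barriers $r^{-1}(1\mp r^{-\delta})$ of the appendix gives $w\asymp w(x_0)/r$ on $E_0$. Hence $w(x_0)\asymp m(\mu)-m(0)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Spinning Bowen-York data}

In this section we prove Theorem \ref{BY}. Now $\Phi_\mu$ denotes the conformal factor relative to the flat metric, $t=-\log r\in\R$, and $\psi_\mu=\sqrt r\,\Phi_\mu$. The physical metric is $\psi_\mu^4(dt^2+d\Omega^2)$, and \eqref{lich} becomes the autonomous equation
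\begin{equation}\label{aut}
-\partial_t^2\psi+\ell\psi=a_1\psi^{-7}\quad\mbox{on }\R\times S^2 .
\end{equation}
The function $V$ solves \eqref{aut}. Lemma \ref{comp} and the strong maximum principle give
\begin{equation}\label{BYb}
V<\psi_\mu\leq V+e^{-t/2}+\tfrac\mu2e^{t/2}.
\end{equation}
For $\mu>0$, reflection about $t_\mu=\log(2/\mu)$ exchanges the last two terms. By uniqueness, $\psi_\mu$ is even about $t_\mu$, as was observed in \cite{LOPC}.

\subsection{The maximal spin}

Multiplying \eqref{aut} by $\partial_t\psi$ and integrating over $S^2$ shows that
\[
\cE(\psi(t,\cdot))-\frac1{2\pi}\int_{S^2}(\partial_t\psi)^2
\]
is independent of $t$. This is the Pohozaev invariant of \eqref{aut}; for radial solutions it reduces to the Hamiltonian of \cite[section 3]{CM}. As $t\to-\infty$, \eqref{mass} gives $\psi^2/4-(\partial_t\psi)^2\to m/2$, while the angular gradient and $\psi^{-6}$ tend to zero. So the constant is the ADM mass. Evaluating it at $t=t_\mu$, or as $t\to\infty$ when $\mu=0$, we find
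\begin{equation}\label{mE}
m(\mu)=\cE(\psi_\mu(t_\mu,\cdot)),\qquad m(0)=\cE(V).
\end{equation}
For the second identity we used Theorem \ref{main}(ii) and interior estimates. The functional $\cE$ is convex and $V$ is a critical point, so $\cE(V)=\min\cE$. The supremum of $J/m(\mu)^2$ is $J/m(0)^2$ by Theorem \ref{main}(iii) and (iv).

To bound $m(0)$, we scale to $J=1$. Let $z=\cos\theta$ and let $\langle\cdot\rangle$ be the mean over $S^2$, so that $\langle(1-z^2)z^{2n}\rangle=2/((2n+1)(2n+3))$. Put
\[
D(v)=\langle|\nabla v|^2+v^2/4\rangle,\qquad B(v)=\langle a_1v^{-6}\rangle .
\]
Minimizing $\cE(cv)$ over $c>0$ gives
\[
m(0)^4=(8/3)^4\min_vD(v)^3B(v).
\]

\emph{Upper bound.} Take $v=1-y$ with $y=z^2/20$. Then $D(v)=389/1600$. We have $(1-y)^{-6}\leq1+6y+21y^2+64y^3$ for $0\leq y\leq1/20$; since the power series has positive coefficients, it is enough to check this at $y=1/20$. Hence
\[
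B(v)\leq\frac94\Bigl(\frac23+\frac1{25}+\frac3{1000}+\frac2{7875}\Bigr)<\frac94\cdot0.71,
\]
and $m(0)^4<1.16093<0.9281^{-2}$.

\emph{Lower bound.} In terms of Legendre polynomials, let
\[
f=(1-z^2)\Bigl(1+\frac{z^2}3\Bigr)=\frac{32}{45}-\frac{40}{63}P_2-\frac8{105}P_4,\qquad u=\ell^{-1}f .
\]
Then
\[
D(u)=4\Bigl(\frac{32}{45}\Bigr)^2+\frac4{125}\Bigl(\frac{40}{63}\Bigr)^2+\frac4{729}\Bigl(\frac8{105}\Bigr)^2<2.03565 .
\]
For every $v>0$, H\"older's inequality and the Cauchy-Schwarz inequality for $D$ give
\[
\langle a_1^{1/7}f^{6/7}\rangle^7\leq B(v)\langle fv\rangle^6\leq B(v)D(v)^3D(u)^3 .
\]
Since $(1+y)^{6/7}\geq1+\frac67y-\frac3{49}y^2$ for $y\geq0$, the left hand side is at least
\[
\frac94\Bigl(\frac23+\frac4{105}-\frac2{5145}\Bigr)^7>\frac94\,(0.70437)^7 .
\]
Therefore
\[
m(0)^4>\frac{1024}9\,\frac{0.70437^7}{2.03565^3}>1.1602>0.9284^{-2},
\]
which proves (i).

\subsection{The power laws}

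The law for the mass is \eqref{law}, with $\gamma=2\nu$. For the area, set
\[
w_\mu(s,\cdot)=\psi_\mu(t_\mu+s,\cdot)-V,\qquad n_\mu=\|w_\mu(0,\cdot)\|_{L^2(S^2)}.
\]
By \eqref{BYb}, $0<w_\mu\leq\sqrt{2\mu}\cosh(s/2)$. So $w_\mu$ solves a linear equation whose coefficients converge locally smoothly to those of $-\partial_s^2+\ell+q_1$. By Harnack's inequality and Schauder estimates, $w_\mu/n_\mu$ converges smoothly, along subsequences, to a positive even solution $w_*$ of the limit equation, with $\|w_*(0,\cdot)\|_{L^2}=1$.

The component of $w_*$ along an eigenfunction of $\ell+q_1$ with eigenvalue $\tilde\nu^2$ is a multiple of $\cosh\tilde\nu s$. Applying this to the first eigenfunction $\chi$ and using Harnack's inequality, we get $w_*=O(\cosh\nu s)$. All higher components then vanish, and $w_*=\chi\cosh\nu s$. Thus $\psi_\mu(t_\mu,\cdot)=V+n_\mu(\chi+o(1))$ in $C^1$. Expanding \eqref{mE} and the area gives
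\[
m(\mu)-m(0)\sim\frac{\nu^2}{2\pi}n_\mu^2,\qquad\cA(\mu)-\cA(0)\sim4n_\mu\int_{S^2}V^3\chi .
\]
The area law follows, with $C'=4\nu^{-1}\sqrt{2\pi C}\int V^3\chi$.

Since $a_1$ is not constant, neither is $V$, and Theorem \ref{main}(v) gives $\nu<\sqrt2$. For the lower bound we again set $J=1$, which does not change $q_1$. Take $v=1-z^2/24-z^4/120$. Then $v^{-7}\leq(1-z^2/20)^{-7}\leq1+z^2/2$, by convexity in $z^2$, and
\[
\ell v=\frac13-\frac{77z^2+81z^4}{480}\geq\frac13(1-z^2)\Bigl(1+\frac{z^2}2\Bigr)\geq\frac{1-z^2}{3v^7}.
\]
So $(27/4)^{1/8}v$ is a supersolution, and it lies above $V$ by Lemma \ref{lV}. Consequently
\[
q_1\geq\frac73(1-z^2)v^{-8}\geq\frac73(1-z^2)\Bigl(1+\frac{z^2}3\Bigr).
\]
For $\xi=\exp(7z^2/18)$ we then compute
\[
\frac{(\ell+q_1)\xi}\xi\geq\frac{65}{36}+\Bigl(\frac79-\frac{49}{81}\Bigr)z^2(1-z^2)\geq\frac{65}{36}.
\]
Multiplying by $\xi\chi$ and integrating (Barta's argument) gives $\nu^2\geq65/36$. This proves (ii).

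\subsection{Absence of horizons}

The function $y=\partial_t\psi_0$ solves $(-\partial_t^2+\ell+7a_1\psi_0^{-8})y=0$. It is negative near $t=-\infty$ and tends to zero as $t\to\infty$. The zeroth order coefficient is positive, so the strong maximum principle gives $y<0$. Hence each coordinate sphere has positive mean curvature $-4\psi_0^{-3}y$ in the direction of increasing $r$. The trace of $\bar K$ over its tangent planes is zero, because $K_J$ is trace-free and $K_J(\partial_r,\partial_r)=0$.

Let $S$ be a closed immersed surface. At a point where $r$ is maximal, $S$ touches a coordinate sphere from the inside. Its mean curvature there is at least that of the sphere, and so exceeds $|\mathrm{tr}_S\bar K|$. Thus neither the mean curvature nor either null expansion of $S$ vanishes at that point.

Now let $\psi^\alpha$ be the extreme solution for $K_J+\alpha\hat K$, with $\hat K$ supported in $|t|<t_0$. The constant in \eqref{bounds} is uniform for $|\alpha|\leq1$. By interior estimates and uniqueness, $\psi^\alpha\to\psi_0$ in $C^1_{\rm loc}$ as $\alpha\to0$. So, for small $\alpha$, the spheres with $|t|\leq t_0$ still have mean curvature greater than the absolute value of the tangential trace of $\bar K$. In particular $\partial_t\psi^\alpha<0$ at $t=\pm t_0$. On $|t|\geq t_0$ the function $\psi^\alpha$ solves \eqref{aut}, and the maximum principle gives $\partial_t\psi^\alpha<0$ there as before. The touching argument applies again, and Theorem \ref{BY} is proved.

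\section{Final Comments}

For fixed conformal data, the extreme solution is the smallest positive solution that tends to $1$ at infinity, and the only one of least mass. This characterization needs neither conformal flatness nor symmetry, and it holds for conical as well as cylindrical ends. The exponent $\gamma_i$ and the profile $\Psi_i$ depend only on the limiting data of the end $E_i$. The rest of the manifold, including the other black holes, enters the leading term of the mass only through the factor $c_i$ in \eqref{Ci}.

We have kept $g$, $K$ and $\rho$ fixed as $\mu\to0$. Along the Kerr family the conformal metric itself changes with $\mu$, and such families are not covered. Neither are data with non-constant mean curvature, as in \cite{Leach}, where the coupling to the momentum constraint prevents a direct use of Lemma \ref{comp}.

\appendix
\section{The linear operator}

The results below are of standard type; see \cite{Bartnik,CM} for weighted estimates and \cite{Pinchover} for positive solutions. We prove them in the form used above.

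Let $\cL=L+q$, where $q\geq0$ is smooth, $q=O(r^{-3-\epsilon})$ on $E_0$, and $q=q_i+O(e^{-\epsilon t})$ on $E_i$ with $q_i\in C^\infty(\Sigma_i)$. We decrease $\epsilon$ if necessary. Let $\nu_i^2\geq\kappa_i^2$ be the lowest eigenvalue of $\ell_i+q_i$, and $\chi_i>0$ a corresponding eigenfunction.

\begin{theorem}\label{lin}
\begin{itemize}
\item[(a)] Let $\Omega\subset M$ be open and $u\in C^2(\Omega)\cap C(\overline\Omega)$. Suppose that $\cL u\leq0$ where $u>0$, that $u\leq0$ on $\partial\Omega$, and that $u_+$ is $o(1)$ on $E_0$ and $o(e^{\nu_it})$ on $E_i$. Then $u\leq0$.
\item[(b)] Let $|\lambda_i|<\nu_i$. There is $\omega>0$ with $\cL\omega>0$, such that $\omega\asymp\cL\omega\asymp e^{\lambda_it}$ on $E_i$, and $\omega\asymp1/r$, $\cL\omega\geq cr^{-3-\epsilon}$ on $E_0$. For each smooth $f=O(\cL\omega)$, the equation $\cL u=f$ has a unique solution $u=\cG f$ with $u=O(\omega)$. The map $\cG$ preserves order.
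\item[(c)] There are positive solutions $W_0,\dots,W_N$ of $\cL W=0$ such that $W_0-1$ and $W_1,\dots,W_N$ are $O(1/r)$ on $E_0$, and on $E_i$, $i\geq1$,
\[
W_i=e^{\nu_it}\bigl(\chi_i+O(e^{-\delta t})\bigr),\qquad W_j=e^{-\nu_it}\bigl(c_{ij}\chi_i+o(1)\bigr)\quad(j\neq i),
\]
with $c_{ij}>0$.
\item[(d)] On $E_0$, a function $u>0$ with $\cL u\geq0$ satisfies $u\geq c/r$ for some $c>0$. If $u=O(1/r)$ and $\cL u=O(r^{-3-\epsilon})$, then $u=\mathrm{const}/r+O(r^{-1-\delta})$, and this expansion can be differentiated once.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Barriers.} On $E_i$ and $E_0$ respectively,
\begin{equation}\label{ind}
\begin{aligned}
\cL(e^{\lambda t}\chi)&=\bigl(\nu^2-\lambda^2+O(e^{-\epsilon t})\bigr)e^{\lambda t}\chi,\\
\cL r^{-k}&=\bigl(k(1-k)+O(r^{-\epsilon})\bigr)r^{-k-2}.
\end{aligned}
\end{equation}
So, for small $\delta$, the following are strict supersolutions far out on the ends:
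\begin{align}
&e^{\nu t}(1+e^{-\delta t})\chi,&&1+r^{-\delta},\label{big}\\
&e^{-\nu t}(1-e^{-\delta t})\chi,&&r^{-1}(1-r^{-\delta}).\label{small}
\end{align}
Changing the sign inside the brackets in \eqref{small} gives subsolutions.

\emph{Compactly supported sources.} Since $\cL\vartheta\geq0$, the maximum principle holds and the Dirichlet problem is solvable on bounded smooth domains. Let $\zeta\geq0$ be smooth with compact support, and solve $\cL u_n=\zeta$ with zero boundary values on an exhaustion of $M$. The maximum $k_n$ of $u_n/\vartheta$ is attained on the support of $\zeta$. If $k_n$ were unbounded, a subsequence of $u_n/k_n$ would converge to a solution $u\leq\vartheta$ of $\cL u=0$ which touches $\vartheta$. The strong maximum principle would give $u=\vartheta$, contrary to (H3). So $u_n$ increases to a solution $u_\zeta\geq0$ of $\cL u=\zeta$. Comparing $u_n$ with \eqref{small} shows that $u_\zeta$ is $O(e^{-\nu_it})$ on $E_i$ and $O(1/r)$ on $E_0$.

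(a) Take a smooth positive function equal to \eqref{big} far out, and add a suitable $u_\zeta$. This gives $Y>0$ with $\cL Y>0$ on $M$. If $u$ were positive somewhere, $u/Y$ would attain a positive maximum $c$ in $\Omega$. At that point $\cL u\geq c\cL Y>0$, a contradiction.

(b) Construct $\omega$ in the same way from $e^{\lambda_it}\chi_i$ and $r^{-1}(1-r^{-\delta})$. The Dirichlet solutions of $\cL u=f$ on an exhaustion are bounded by $C\omega$, so a subsequence converges to a solution. Uniqueness and preservation of order follow from (a). If $f$ vanishes on $E_i$, comparison of the Dirichlet solutions with \eqref{small} gives in addition $\cG f=O(e^{-\nu_it})$ there.

(c) Let $z_0$ be a smooth function supported in $E_0$ and equal to $1$ far out. For $j\geq1$ let $z_j$ be supported in $E_j$ and equal to $e^{\nu_jt}\chi_j$ far out. Set $W_j=z_j-\cG(\cL z_j)$, using $\lambda_i=\nu_i-\delta$. These functions are positive by (a) and the strong maximum principle.

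It remains to find the asymptotics on $E_i$, $i\neq j$, where we know that $W_j=O(e^{-\nu t})$. Interior $L^p$ estimates \cite{GT}, with $p>3$, give
\[
(-\partial_t^2+\ell_i+q_i)W_j=O(e^{-(\nu+\epsilon)t})
\]
in the $L^p$ norm on unit segments. Expand in eigenfunctions of $\ell_i+q_i$ and solve the resulting ordinary differential equations. The coefficient of $\chi_i$ is $e^{-\nu t}(c_{ij}+o(1))$. The remainder is $o(e^{-\nu t})$ in $L^2(\Sigma_i)$, since the other eigenvalues exceed $\nu^2$, and hence uniformly by the gradient bound. By (a), $W_j$ lies above a small multiple of the subsolution $e^{-\nu t}(1+e^{-\delta t})\chi$, so $c_{ij}>0$.

(d) The lower bound follows in the same way from the subsolution $r^{-1}(1+r^{-\delta})$. For the expansion, interior estimates show that the flat Laplacian of $u$ is $O(r^{-3-\delta})$, in the $L^p$ sense on rescaled annuli. Cut $u$ off and write it as the Newtonian potential of its Laplacian on $\R^3$. The monopole term is $\mathrm{const}/r$, and the remainder and its gradient are $O(r^{-1-\delta})$ and $O(r^{-2-\delta})$.
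\end{proof}

\end{document}
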